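# Flat connections and the period map: short proofs of Ran's formulas and Schottky relations

Claude

*Autonomous unpublished manuscript*

We give short proofs of the two main results of Ran's paper [R1], published in revised form as [R3]. The first (Theorem 2) expresses the universal $m$-th order variation of Hodge structure of a compact Kähler manifold through Jacobi complexes. The second (Theorem 3) computes the $m$-th differential of the period map of a Calabi–Yau manifold, and leads to Schottky relations cutting out its image (Corollaries 3.1 and 3.2). We keep the numbering of [R1].

The method has two ingredients. First, we resolve every sheaf by tensoring it *over $\mathbb C$* with the smooth de Rham complex. Deformations then become flat connections, and identities among holomorphic forms and vector fields extend to the resolutions by linearity. This applies equally to the non-coherent sheaf of divergence-free vector fields. Second, we choose a chain retraction onto a step of the Hodge filtration. Freeness, base change and unobstructedness then all follow from the invertibility of the identity plus a nilpotent operator.

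Ran's proofs rest on his construction of universal deformations [R2], on Deligne's theorem [D], and on the smoothness of Calabi–Yau moduli. The shortest later route we know combines [R2] or [HS] with the Dolbeault model of the period map in [FM] and [BM]. It requires a comparison theorem for the deformed Hodge filtration, a perturbation argument with Green's operator (or [D]), and the Bogomolov–Tian–Todorov theorem. We assume none of these. Our inputs are the Poincaré lemma, Cartan's formulas, the Künneth formula, local triviality of deformations, and the Hodge theory of the central fibre.

Several ideas are borrowed. The resolution is classical in sheaf theory [W, Ch. 5], and it plays the role of the Thom–Sullivan construction in [HS]. The exponential Kodaira–Spencer class comes from [R2], and the gauge slice from Kuranishi theory [GM]. The conjugation formula (1.4) is implicit in [R1] and appears in Dolbeault form in [FM] and [BM]; the form $e^{i_\xi}\Phi$ goes back to [T]. The nearest relatives of the retraction argument are the split period data of [BM] and the proof of unobstructedness in [IM]. Our contribution is the shorter route.

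## 1. Preliminaries

Let $X$ be a compact connected complex $n$-fold with tangent sheaf $\Theta$, and assume $H^0(\Theta)=0$. Let $\mathfrak g$ be either $\Theta$ or, when $X$ has a holomorphic volume form $\Phi$, the subsheaf $\hat\Theta$ of fields with $l_v\Phi=0$. Here $l_v$ is the Lie derivative. In both cases $H^1(\mathfrak g)$ is finite dimensional, as $\Theta/\hat\Theta\cong\mathcal O$.

Fix $m\ge1$. A *base* is a local Artin $\mathbb C$-algebra $S$ with $\mathfrak m_S^{m+1}=0$. Unmarked tensor products are over $\mathbb C$, and the Koszul sign rule is in force.

### *1.1 Deformations as flat connections*

Let $(\mathcal A,\delta)$ be the complex of sheaves of smooth complex-valued forms. For any sheaf $E$ of vector spaces, $\mathcal A\otimes E$ is a fine resolution of $E$, by the Poincaré lemma on stalks. Put
$$\mathcal L=\mathcal A\otimes\mathfrak g,\qquad [\alpha\otimes v,\beta\otimes w]=\alpha\beta\otimes[v,w],\qquad L=\Gamma(X,\mathcal L).$$
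Note that vector fields do not differentiate the factor $\mathcal A$. If $E$ is a $\mathfrak g$-module, then $x\in\mathcal L$ acts on $\mathcal A\otimes E$ by an operator $l_x$.

Write $\kappa(x)=\delta x+\frac12[x,x]$, and call $x\in\mathfrak m_S\otimes L^1$ *flat* if $\kappa(x)=0$. The gauge action of $u\in\mathfrak m_S\otimes\mathcal L^0$ is given by $\delta+e^u*x=e^u(\delta+x)e^{-u}$. Fix a complement $L'^1$ to $\delta L^0$ in $L^1$.

Deformations of $X$ over $S$ are locally trivial, so they are classified by $H^1(X,G)$ with $G=\exp(\mathfrak m_S\otimes\Theta)$. The same holds for $(X,\Phi)$ with $\hat\Theta$ in place of $\Theta$. Indeed, a relative volume form $f\,dz_1\cdots dz_n$ with $f\equiv1$ becomes standard when $z_1$ is replaced by $z_1+\int(f-1)\,dz_1$.

**Lemma 1.** *Deformations over $S$ correspond bijectively to gauge classes of flat elements $x$, and every class meets $\mathfrak m_S\otimes L'^1$. Let $E_x$ be $S\otimes E$ reglued by the transition functions of the deformation. Then $(S\otimes\mathcal A\otimes E,\ \delta+l_x)$ is a resolution of $E_x$, locally isomorphic to the untwisted one.*

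*Proof.* If $u\equiv0$ mod $\mathfrak m_S^k$, then $e^u*x\equiv x-\delta u$ mod $\mathfrak m_S^{k+1}$. So induction on $k$ moves $x$ into $\mathfrak m_S\otimes L'^1$. The same induction moves a flat $x$ locally to $0$: if $x\equiv0$ mod $\mathfrak m_S^k$, then $\delta x\equiv0$ mod $\mathfrak m_S^{k+1}$, and the Poincaré lemma supplies $u$. Thus $x=h_a*0$ on the sets of an open cover. The stabilizer of $0$ is defined by $\delta u=0$, so it is $G$, and $h_a^{-1}h_b$ is a $G$-cocycle.

Conversely, every $G$-cocycle has this form. For a cocycle in $\exp(\mathfrak m_S^k\otimes\mathcal L^0)$ is additive mod $\mathfrak m_S^{k+1}$, where a partition of unity splits it, and we may induct. The elements $h_a*0$ then glue to a flat $x$. The cocycles of $(h_a)$ and $(h'_a)$ are cohomologous through $(g_a)$ exactly when the $h'_ag_ah_a^{-1}$ glue to a global gauge transformation. Finally, $h_a$ conjugates $\delta$ into $\delta+l_x$. ∎

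For the holomorphic de Rham complex $E=\Omega^\bullet$, the complex $E_x$ is $\Omega^\bullet_{X_S/S}$.

### *1.2 Jacobi complexes*

Let $s:L\to L[1]$ be the shift. Give $\operatorname{Sym}(L[1])$ the coproduct for which $L[1]$ is primitive, and call the polynomial degree the *weight*.

For $x$ of total degree $1$, with nilpotent coefficients in a graded-commutative algebra, put $\epsilon(x)=\exp(sx)$. A linear map on $\operatorname{Sym}(L[1])$ is determined by its values on such elements: take $x=\sum\tau_ax_a$ with $\tau_a^2=0$ and $\deg\tau_a=1-\deg x_a$, and extract the coefficient of $\tau_1\cdots\tau_k$. To *differentiate in the direction $y$* means to replace $x$ by $x+\tau y$ and extract the coefficient of $\tau$.

In this notation the Chevalley–Eilenberg differentials, with trivial coefficients and with coefficients in a dg module $(K,D)$, are
$$Q\epsilon(x)=-s\kappa(x)\,\epsilon(x),\tag{1.1}$$
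$$\mathbf D(\epsilon(x)\otimes\omega)=Q\epsilon(x)\otimes\omega+\epsilon(x)\otimes(D+l_x)\omega.\tag{1.2}$$
These formulas fix our signs and normalizations. Let $C=\operatorname{Sym}^{\le m}(L[1])$, and let $C^+$ be its part of positive weight. We write $C\tilde\otimes K$ for $(C\otimes K,\mathbf D)$, and $C\otimes K$ for the ordinary tensor product of complexes.

Let $X\langle m\rangle$ be the space of nonempty subsets of $X$ with at most $m$ points. Let $\lambda^k\mathfrak g$ be the alternating part of the direct image of $\mathfrak g^{\boxtimes k}$ under $X^k\to X\langle m\rangle$. The Jacobi complex $J_m(\mathfrak g)$ has the terms $\lambda^k\mathfrak g$ in degree $-k$, for $1\le k\le m$, and the Chevalley–Eilenberg differential. Similarly, $J_m(\mathfrak g,E)$ has the terms $\lambda^k\mathfrak g\boxtimes E$ for $0\le k\le m$. It lives on the space of pointed subsets, via $(y_1,\dots,y_k,y)\mapsto(\{y_1,\dots,y_k,y\},y)$, and $p_2$ denotes projection to the marked point.

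Replace $\mathfrak g$ and $E$ by their fine resolutions. Direct image under these finite maps is exact. Also, sheaves of vector spaces on compact Hausdorff spaces satisfy $H^*(F\boxtimes F')=H^*(F)\otimes H^*(F')$ [B, II.15.2]. So the resulting terms are acyclic, their sections are tensor products of sections, and
$$R\Gamma J_m(\mathfrak g)=C^+,\qquad Rp_{2*}J_m(\mathfrak g,E)=C\tilde\otimes(\mathcal A\otimes E).\tag{1.3}$$

Put $B=H^0(C)=\mathbb C\oplus\mathbb H^0(J_m(\mathfrak g))$. Since $H^0(\mathfrak g)=0$, the subalgebra $L'=L'^1\oplus L^{\ge2}$ is quasi-isomorphic to $L$. Filtering by weight shows that $C'=\operatorname{Sym}^{\le m}(L'[1])$ is quasi-isomorphic to $C$. As $C'$ has no negative degrees,
$$B=\ker\bigl(Q\mid\operatorname{Sym}^{\le m}L'^1\bigr)\subset C.$$
This is a subcoalgebra because $Q$ is a coderivation. It is finite dimensional because its weight-graded pieces embed in the $\operatorname{Sym}^kH^1(\mathfrak g)$. Hence $R=B^*$ is a base, with maximal ideal $\mathfrak m=\mathbb H^0(J_m(\mathfrak g))^*$. Through the coproduct, $R=H^0(C^*)$ acts on the cohomology of $C\tilde\otimes K$.

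This $R$ is Ran's ring $R_m$, written $\hat R_m$ when $\mathfrak g=\hat\Theta$. His functors $B^m$ and $C^m$ are $B\otimes_R-$ and $\operatorname{Hom}_R(B,-)$. The second undoes the first on free modules, since $\operatorname{Hom}_R(B,B)=R$.

### *1.3 Contractions and retractions*

From now on $K=\Gamma(X,\mathcal A\otimes\Omega^\bullet)$, with $D=\delta+d$ and $F^pK=\Gamma(X,\mathcal A\otimes\Omega^{\ge p})$. Extend contraction by $i_{\alpha\otimes v}=i_v\circ\alpha$. Write $H^r(X)=H^r(X,\mathbb C)$. The *Gauss–Manin isomorphism* $H^r_{DR}(X_S/S)\to S\otimes H^r(X)$ is the inverse of the map induced by the inclusion of constants $S\to\Omega^\bullet_{X_S/S}$.

**Lemma 2.** *For $x$ of total degree $1$,*
$$De^{i_x}=e^{i_x}\bigl(D+l_x-i_{\kappa(x)}\bigr).\tag{1.4}$$
*If $x$ is flat, then $e^{i_x}:(S\otimes K,D+l_x)\to(S\otimes K,D)$ induces the Gauss–Manin isomorphism. It carries $F^p$ into $\sum_k\mathfrak m_S^k\otimes F^{p-k}$.*

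*Proof.* Cartan's formulas $[d,i_v]=l_v$ and $[l_v,i_w]=i_{[v,w]}$ give
$$[D,i_x]=l_x-i_{\delta x},\qquad [l_x,i_x]=-i_{[x,x]}.$$
Contractions commute with $i_x$, so $e^{-i_x}De^{i_x}=D+[D,i_x]+\frac12[[D,i_x],i_x]$. This is (1.4). For flat $x$, the map $e^{i_x}$ is therefore an isomorphism of complexes. It is the identity on $S\otimes\Gamma(\mathcal A\otimes\mathbb C)$, which comes from the resolution of the constants. Each factor $i_x$ lowers $F$ by one and has coefficients in $\mathfrak m_S$. ∎

We also use a fact of linear algebra. *If a subcomplex $F\subset K$ injects in cohomology, there is a chain retraction $\rho:K\to F$.* Indeed, the failure of a graded splitting to commute with the differentials is a chain map $K/F\to F[1]$. It induces the connecting homomorphism, which is zero. Over a field it is therefore null-homotopic, and a homotopy corrects the splitting. When $X$ is Kähler, Hodge theory says that every $F^pK$ injects in cohomology.

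## 2. The universal variation of Hodge structure

We first recover the universal deformation, so that nothing from [R2] need be assumed.

**Theorem 1.** *There is a universal $m$-th order deformation $X_m/R$. The deformation given by a flat $x$ is classified by $[\epsilon(x)]\in S\otimes B=\operatorname{Hom}_{\mathbb C}(R,S)$. If $\xi$ is the universal flat element, then, naturally in $E$,*
$$R^0p_{2*}J_m(\mathfrak g,E)=B\otimes_RE_\xi.$$
*In particular $\Omega^q_{X_m/R}=\operatorname{Hom}_R\bigl(B,R^0p_{2*}J_m(\mathfrak g,\Omega^q)\bigr)$.*

*Proof.* Algebra maps $R\to S$ are the grouplike elements of $S\otimes B$ congruent to $1$. The logarithm of such an element is primitive, so it has weight one. By (1.1), these elements are therefore exactly the $\epsilon(x)$ with $x\in\mathfrak m_S\otimes L'^1$ flat. By Lemma 1, every deformation arises from one of them.

For uniqueness we show that $[\epsilon(x)]$ is gauge invariant. The path $x_t=e^{tu}*x$ satisfies $\dot x_t=[u,x_t]-\delta u$. Differentiating (1.1) in the direction $u$ gives
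$$Q\bigl(su\cdot\epsilon(x_t)\bigr)=s\dot x_t\cdot\epsilon(x_t)=\tfrac{d}{dt}\epsilon(x_t).$$
Now integrate this polynomial identity from $0$ to $1$.

The universal $\xi$ is characterized by the property that $\epsilon(\xi)\in R\otimes B$ *is the identity tensor*. Put $x=\xi$ in (1.2) and pair with elements of $B=R^*$. This shows that $B\otimes\mathcal A\otimes E$ is a subcomplex of $C\tilde\otimes(\mathcal A\otimes E)$ with differential $\delta+l_\xi$. By Lemma 1 it resolves $B\otimes_RE_\xi$.

Now compute (1.3) with $C'$ in place of $C$. A cocycle of degree $0$ lies in $C'^0\otimes\mathcal A^0\otimes E$. Since $L'$ raises form degree, the component of $\mathbf D$ with values in $C'^1\otimes\mathcal A^0\otimes E$ is $Q\otimes1$. So the cocycle lies in the subcomplex just described. ∎

The class $[\epsilon(x)]$ agrees with the Dolbeault class of [R2]. Indeed, Lemma 1 and gauge invariance hold for any fine dg Lie resolution $\mathcal M$ of $\mathfrak g$, and both $\mathcal L$ and $\mathcal M$ map to the resolution $\mathcal A\otimes\mathcal M$.

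Now let $X$ be Kähler and $\mathfrak g=\Theta$. Put
$$\mathcal H^r=H^r_{DR}(X_m/R),\qquad \mathbb J^r=\mathbb H^r(J_m(\Theta,\Omega^\bullet))=H^r(C\tilde\otimes K),$$
with the Hodge filtrations induced by $\Omega^{\ge p}$. The inclusion $\mathbb C\to\Omega^\bullet$ is a $\Theta$-linear quasi-isomorphism, so
$$\mathbb J^r=\bigoplus_{a\ge0}H^a(C)\otimes H^{r-a}(X).\tag{2.1}$$
The two Leray spectral sequences of [R1] are those of this tensor product, and so degenerate. Ran's two Künneth components ${}_1\mathbb H^{r,0}$ and ${}_2\mathbb H^{0,r}$ are the summand $\mathbb J_0^r=B\otimes H^r(X)$, regarded as a subspace and as a quotient of $\mathbb J^r$.

Define the contraction operator $M$ on $C\otimes K$ by
$$M(\epsilon(x)\otimes\omega)=\epsilon(x)\otimes e^{i_x}\omega.$$
It sums over all ways of contracting some factors of a monomial into $\omega$, as in [R1, (2.7)].

**Theorem 2.** (i) *The $R$-modules $F^p\mathcal H^r$ are free. There is a natural $R$-linear isomorphism*
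$$B\otimes_R\mathcal H^r\xrightarrow{\ \sim\ }\mathbb J^r_0$$
*carrying $B\otimes_RF^p\mathcal H^r$ onto $\mathbb J_0^r\cap F^p\mathbb J^r$, and hence into $F^p$ of the quotient filtration. With the subspace filtration, $\mathcal H^r=\operatorname{Hom}_R(B,\mathbb J^r_0)$ as filtered modules.*

(ii) *The Gauss–Manin isomorphisms $\mathcal H^r\to R\otimes H^r(X)$ and $B\otimes_R\mathcal H^r\to B\otimes H^r(X)$ are induced by $M$. They carry $F^p$ into $F^{p-m}$.*

*Proof.* For $N=R$ or $B$, write $N\tilde\otimes K=(N\otimes K,D+l_\xi)$ and $M=e^{i_\xi}$. For $N=B$ these are the restrictions of the corresponding objects for $N=C$, since $\epsilon(\xi)$ is the identity tensor. Part (ii) is now Lemma 2 and its tensor product with $B$.

The map $M:N\tilde\otimes K\to N\otimes K$ is a chain map for $N=C$ as well. Indeed, differentiating its definition in the direction $\kappa(x)$ gives
$$M\mathbf D(\epsilon(x)\otimes\omega)=Q\epsilon(x)\otimes e^{i_x}\omega+\epsilon(x)\otimes e^{i_x}(D+l_x-i_{\kappa(x)})\omega,$$
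and (1.4) applies. It is the identity on $C\otimes\Gamma(\mathcal A\otimes\mathbb C)$, so it induces (2.1). Thus $B\tilde\otimes K\subset C\tilde\otimes K$ induces an isomorphism of $B\otimes_R\mathcal H^r$ onto $\mathbb J^r_0$.

Choose a chain retraction $\rho:K\to F^pK$. For each of $N=R,B,C$, consider the chain map
$$\rho M:\ N\tilde\otimes F^pK\longrightarrow N\otimes F^pK.\tag{2.2}$$
It is the identity plus an operator that lowers weight or has coefficients in $\mathfrak m$. *Hence it is an isomorphism of complexes.* It factors through $N\tilde\otimes K$, so $N\tilde\otimes F^pK$ injects in cohomology.

For $N=R$, (2.2) gives $F^p\mathcal H^r\cong R\otimes F^pH^r(X)$, which is free. For $N=B$, it is the tensor product of that case with $B$, so $H^r(B\tilde\otimes F^pK)=B\otimes_RF^p\mathcal H^r$. This group maps into $\mathbb J^r_0\cap F^p\mathbb J^r$.

Conversely, let $c$ lie in that intersection. Then $\rho Mc\in B\otimes F^pH^r(X)$. By the case $N=B$, we have $\rho Mc=\rho Mc'$ for some $c'\in B\otimes_RF^p\mathcal H^r$. By the case $N=C$, we get $c=c'$. Applying $\operatorname{Hom}_R(B,-)$ finishes (i). ∎

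## 3. Calabi–Yau manifolds

Let $X$ be Kähler with a holomorphic volume form $\Phi$, and take $\mathfrak g=\hat\Theta$. Put $H=H^n(X)$ and $\hat T^m=\mathbb H^0(J_m(\hat\Theta))=\mathfrak m^*$. By Gauss–Manin, the universal volume form $\Phi_m$ has a class in $\hat R_m\otimes H$. The $m$-th order period map, centred at $[\Phi]$, is
$$P=[\Phi_m]-[\Phi]\in\mathfrak m\otimes H.$$
Regarded as a linear map, $P$ is the $m$-th differential $p^1_m:\hat T^m\to H$.

Let $\Omega^\bullet_{X,0}$ be the quasi-isomorphic subcomplex of $\Omega^\bullet$ that ends with the closed $(n-1)$-forms. We keep the differential $d$ on its shift by $n$. Define $j_m:J_m(\hat\Theta)\to\Omega^\bullet_{X,0}[n]$ by restriction to $X=X\langle1\rangle$, followed by
$$v_1\wedge\dots\wedge v_k\longmapsto i_{v_1}\cdots i_{v_k}\Phi.$$
The values lie in the subcomplex because $d\,i_v\Phi=l_v\Phi=0$.

**Theorem 3.** *The map $j_m$ is a morphism of complexes, and $\mathbb H^0(j_m)=p^1_m$.*

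*Proof.* The same formula extends $j_m$ to the fine resolutions. On sections it gives the map $j:C^+\to K[n]$ with
$$j(\epsilon(x)-1)=e^{i_x}\Phi-\Phi.$$
Since $D\Phi=l_x\Phi=0$, formulas (1.4) and (1.1) give
$$De^{i_x}\Phi=-i_{\kappa(x)}e^{i_x}\Phi=jQ\epsilon(x).$$
This computation holds equally for germs. So $j_m$ and its extension are chain maps, and $\mathbb H^0(j_m)=H^0(j)$.

The form $\Phi_m$ equals $\Phi$ in each local trivialization, and gauge transformations fix $\Phi$. So $\Phi_m$ is represented by $\Phi\in(\hat R_m\otimes K,D+l_\xi)$. By Lemma 2,
$$P=[e^{i_\xi}\Phi-\Phi]=[j(\epsilon(\xi)-1)].$$
But $\epsilon(\xi)-1\in\mathfrak m\otimes\hat T^m$ is the identity tensor. ∎

The period map defines a ring map $p_m^*:\operatorname{Sym}(H^*)\to\hat R_m$, with transpose $p_m:B\to\operatorname{Sym}^{\le m}H$. Define a map of coalgebras
$$\sigma(j):C\to\operatorname{Sym}^{\le m}(K[n]),\qquad\epsilon(x)\mapsto\exp(e^{i_x}\Phi-\Phi).$$
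It splits a monomial into blocks in all ways and applies $j$ to each block, so it represents Ran's $\sigma^{m]}(j_m)$. It is a chain map because $j$ is.

**Corollary 3.1.** $p_m=H^0(\sigma(j))$.

*Proof.* Both maps send the identity tensor $\epsilon(\xi)$ to $\exp P$. ∎

Next we prove that $\hat R_m$ is a truncated polynomial ring. The map $v\mapsto i_v\Phi$ identifies $\hat\Theta$ with the sheaf of closed $(n-1)$-forms, which is resolved by $\Omega^{\ge n-1}$. So $j$ embeds $L[1]$ in $K[n]$, injectively in cohomology, and $H^1(L)=F^{n-1}H$.

Choose a chain retraction $\rho:K[n]\to L[1]$. Then
$$\operatorname{Sym}(\rho)\circ\sigma(j):\ C\longrightarrow\operatorname{Sym}^{\le m}(L[1])\tag{3.1}$$
is a map of dg coalgebras, where the differential of the target is induced by $\delta$ alone. It is the identity plus an operator lowering weight, hence an isomorphism. Since $H^0(L)=0$, the target has $H^0=\operatorname{Sym}^{\le m}H^1(L)$. Put $W=\rho^*H^1(L)^*\subset H^*$. Dualizing and using Corollary 3.1, we obtain
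$$p_m^*:\ \operatorname{Sym}(W)/(W)^{m+1}\xrightarrow{\ \sim\ }\hat R_m.\tag{3.2}$$

Identify $H^*$ with $H$ by Poincaré duality. Then $F^qH$ is the annihilator of $F^{n-q+1}H$, and $H=W\oplus F^2H$. Lemma 2 gives $p_m^*(F^qH)\subset\mathfrak m^q$. Assign level $\ge1$ to $H$ and level $\ge q$ to $F^qH$, and extend multiplicatively. Then $p_m^*$ factors through
$$S_m=\operatorname{Sym}(H)/(\text{level}>m).$$
Let $I_m$ be the kernel of $S_m\to\hat R_m$. By (3.2), each $a\in F^2H$ determines a unique $g_a\in\operatorname{Sym}^{\le m}W$ with $p_m^*(g_a)=p_m^*(a)$, and $g_a$ vanishes to order at least $2$.

Ran's Schottky relations $Y_m\subset I_m$, for $m\ge n$, are defined as follows [R3, §4]. The set $Y_n$ consists of relations $a-b$, where $a$ runs through a basis of $F^2H$ and $b$ is a sum of products of elements of $H$. To obtain $Y_{m+1}$, one lifts each relation to $S_{m+1}$ and subtracts a form of degree $m+1$ so as to land in $I_{m+1}$.

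**Corollary 3.2.** *For $m\ge n$, the ideal $I_m$ is generated by any subset $Y\subset I_m$ whose linear parts span $F^2H$. This applies to the relations $a-g_a$ and to $Y_m$. In particular*
$$S_m/\langle Y_m\rangle\cong\hat R_m.$$

*Proof.* As $m\ge n$, elements of level $>m$ have no linear part. So linear parts are well defined in $S_m$ and are unchanged in passing from $Y_m$ to $Y_{m+1}$. By Nakayama's lemma, $W$ generates the algebra $S_m/\langle Y\rangle$. Thus in
$$\operatorname{Sym}(W)/(W)^{m+1}\longrightarrow S_m/\langle Y\rangle\longrightarrow\hat R_m$$
the first arrow is surjective. The composite is bijective by (3.2), so both arrows are bijective. ∎

The additional relations $K_m$ listed in [R1] lie in $I_m$ and are therefore redundant.

*Remarks.* 1. The relations can be computed to all orders at once. Let $t=\sum t_\nu e_\nu$, where the cocycles $e_\nu\in L^1$ represent a basis of $H^1(L)$. Solve
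$$s\eta=st-\sum_{k=2}^n\frac1{k!}\,\rho(i_\eta^k\Phi)$$
by iteration for a formal power series $\eta(t)$. The isomorphism (3.1) sends $\epsilon(\eta)$ to the cocycle $\epsilon(t)$. So $\eta$ is flat, and the $W$-coordinates of its centred period are the $t_\nu$. Hence
$$g_a(t)=\langle a,[e^{i_{\eta(t)}}\Phi]\rangle.$$
For $a\in F^qH$, this series has no terms of degree below $q$. Its term of degree $q$ is the Yukawa form $\langle a,i_t^q\Phi\rangle/q!$.

2. For the quotient filtration in Theorem 2(i), "filtration-preserving" can only mean an inclusion. Take a quintic threefold, with $m=1$ and $r=4$, so that $F^3\mathcal H^4=0$. Let $u\in L^2$ represent a nonzero class in $H^2(\Theta)$. By (2.2) there is a cocycle $su\otimes\Phi+1\otimes\omega$ in $C\tilde\otimes F^3K$. Its component in $\mathbb J_0^4$ is $[i_u\Phi+\omega]$, which has nonzero image in $H^2(\Omega^2)$. So $F^3$ of the quotient filtration is nonzero.
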